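\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Pp}{\mathbb{P}^{\perp}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Ft}{\tilde{F}}
\newcommand{\ii}{\mathrm{i}}
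\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\zl}{\zeta^{\mathrm{lin}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A sharp criterion for Fuchsian hyperbolic equations]{A sharp criterion for global existence and decay for Fuchsian hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal hypothesis for the small data theorem of Beyer, Oliynyk and Olvera-Santamar\'ia on symmetric hyperbolic Fuchsian systems. For real $k>n/2+1$, global existence with uniform $H^k$ bounds follows from the positivity of an exponent $\zeta_k$ that is determined by the limiting coefficients. When the time derivative of the symmetrizer is negligible, this is also necessary for all systems with the given limits to obey such bounds. The characteristics may have arbitrary multiplicities. Global existence for all $k$ needs only $\zeta_{n/2+1}>0$, and this index cannot be lowered. For smooth coefficients, linear stability implies nonlinear stability if the limiting characteristics are simple, but not in general.
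\end{abstract}

\maketitle

\section{Introduction}

This article concerns symmetric hyperbolic Fuchsian systems
\begin{equation}\label{eq}
B^0(t,u)\partial_t u+B^i(t,u)\nabla_i u=\frac1t\Bc(t,u)\Pbb u+F(t,u)
\end{equation}
on a closed $n$-manifold, where $\Pbb$ is a projection. Small data are given at a time $T_0<0$, and one asks whether the solution reaches the singular time $t=0$. Oliynyk \cite{Oli} showed that it does for a class of systems with regular coefficients. Beyer, Oliynyk and Olvera-Santamar\'ia \cite[Theorem 3.8]{BOO} then allowed $B^i$ and $F$ to contain terms of size $|t|^{-1/2}$ and $|t|^{-1}$. Their theorem and its variants have been applied to wave equations, relativistic fluids and big bang singularities; see, for instance, \cite{Bey,BGIO,BO,FOW,OO}. The variant in \cite[Theorem A.2, Remark A.3]{BO} admits integers $k>n/2+1$ under further restrictions on the coefficients.

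The theorem of \cite{BOO} requires an integer $k>n/2+3$ and the inequality
\begin{equation}\label{old}
\kappa>\tfrac12\gamma_1\max\bigl\{\beta_1+\beta_3+\beta_5+\beta_7+2\lambda_3,\ \beta_1+2k(k+1)\mathtt b\bigr\}.
\end{equation}
Here $\gamma_1^{-1}\le B^0\le\kappa^{-1}\Bc$, the constants $\beta_a$ and $\lambda_3$ bound the most singular parts of $\partial_tB^0+\nabla_iB^i$ and $F$, and $\mathtt b$ measures the spatial variation of the $|t|^{-1}$ part of $B^i$. It concludes that small $H^k$ data give global solutions which are bounded in $H^k$. Moreover, $\Pp u=u-\Pbb u$ converges in $H^{k-1}$, and $\Pbb u$ decays in $H^{k-1}$ with an exponent that deteriorates quadratically in $k$.

Our aim is to replace \eqref{old} by a condition that is necessary as well as sufficient. In Section \ref{exponents}, we attach to the limits of the coefficients at $(t,u)=(0,0)$ an exponent $\zeta_j$ for each $j\ge0$. The results are as follows.

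\begin{enumerate}[(a)]
\item If $k>n/2+1$ is real and $\zeta_k>0$, then small data give global solutions, and these converge in the top norm $H^k$. The decay of $\Pbb u$ in $H^j$ is governed by $\zeta_j$ (Theorem \ref{main}).
\item Among systems with $t\partial_tB^0\to0$, this is optimal for \emph{every} choice of limiting coefficients. There is always a linear system with these limits and a solution for which $|t|^{-\zeta_k}\norm{\Pbb u}_{H^k}$ is unbounded (Theorem \ref{converse}). So uniform $H^k$ bounds hold for all such systems with given limits if and only if $\zeta_k>0$.
\item Global existence for all $k>n/2+1$ follows from the one condition $\zeta_{n/2+1}>0$ (Corollary \ref{allk}). In the setting of \cite{BOO}, it suffices that
\begin{equation}\label{new}
\kappa>\gamma_1\Bigl(\frac{\beta_1}{2}+\Bigl(\frac n2+1\Bigr)\mathtt b\Bigr),
\end{equation}
and $\kappa>\gamma_1(\beta_1/2+k\mathtt b)$ suffices for (a). If $\zeta_{n/2+1}=0$, arbitrarily small smooth data can form shocks (Section \ref{burgers}).
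\item Suppose that $B^0$ and $|t|B^i$ are smooth in $(|t|^{1/2},u)$. If the limiting operator has simple characteristics, then its linear decay in $H^k$ implies nonlinear stability (Theorem \ref{smooth}). With multiple characteristics, small solutions can blow up however fast the linear decay is (Section \ref{counter}).
\end{enumerate}

The necessity in (b) refers to the class of all systems with given limits, whose coefficients, as in \cite{BOO}, need only be continuous at $t=0$. An individual system may behave better. In particular, we do not obtain a necessary condition for smooth coefficients with multiple characteristics. Nor do we claim that the condition in (c) is necessary for every limiting operator.

The exponent $\zeta_j$ is the smaller of a spectral quantity and a high frequency quantity. For a fixed linear operator, formulas of this kind are known from work of Lebeau \cite{Leb} and Klein \cite{Kle} on damped waves; see also Koch and Tataru \cite{KT} and Shvydkoy \cite{Shv}. Here the estimates must survive first order perturbations, which mix the characteristic families with each other and with the undamped component $\Pp u$. Our energy combines an escape function, as in \cite{FS}, with a compensator of Shizuta--Kawashima type \cite{SK}. Related nonlinear damping estimates for relaxation shocks are studied by Zumbrun \cite{Zum}. The converse uses Gaussian beams \cite{Ral}, controllability on the unitary group \cite{JS}, and an argument in the spirit of converse Lyapunov theorems for differential inclusions \cite{CLS}. For one-dimensional boundary feedback problems, a gap between linear and nonlinear stability was found by Coron and Nguyen \cite{CN}.

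\section{Preliminaries}

\subsection{Vector bundles and Sobolev spaces}
Let $\Sigma$ be a closed Riemannian manifold of dimension $n\ge1$. Let $V$ be a real vector bundle over $\Sigma$ with inner product $(\cdot|\cdot)$ and compatible connection $\nabla$, both independent of time. We write $B_R(V)=\{v\in V:|v|<R\}$, and $L(V)$ for the endomorphism bundle. Bundles are complexified when needed, and $\ip{\cdot}{\cdot}$ is the Hermitian $L^2$ product. For $j\in\Rbb$, the norm of $H^j$ is
\[
\norm{u}_j=\norm{\Lambda^ju}_{L^2},\qquad\Lambda=(1+\nabla^*\nabla)^{1/2}.
\]
The classical pseudodifferential operators of order $j$ form the class $\Psi^j$, and $\hat M$ is the principal symbol of $M\in\Psi^j$.

\subsection{Constants and order notation}
The letters $c$ and $C$ denote positive constants, and $a\lesssim b$ means $a\le Cb$. For maps of $(t,v)\in[T_0,0)\times B_R(V)$, we follow \cite{BOO} and write $f=\Ord(g)$ if, after decreasing $R$, we have $f=\tilde fg$ with $\tilde f(t,v)$ linear. The map $\tilde f$ and all its derivatives along $B_R(V)$ must be continuous and uniformly bounded. Sums such as $|t|+\Pbb v$ inside $\Ord$ are direct sums. Elsewhere, $O$ and $o$ have their usual meaning.

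\section{Singular symmetric hyperbolic systems}

We study \eqref{eq} on $[T_0,0)\times\Sigma$ with the initial condition
\begin{equation}\label{ic}
u(T_0)=u_0.
\end{equation}
We often use the time $s=\log(T_0/t)\in[0,\infty)$, for which $|t|=|T_0|e^{-s}$ and $\partial_s=|t|\partial_t$.

\subsection{Coefficient assumptions}\label{assump}

\begin{enumerate}[(i)]
\item $\Pbb\ne0$ is a symmetric projection with $\partial_t\Pbb=0$ and $\nabla\Pbb=0$. We put $\Pp=\id-\Pbb$, $W=\Pbb V$ and $e=(|t|^{1/2},\Pbb v)$. A map $E(t,v)$ with values in $L(V)$ or $L(V)\otimes T\Sigma$ is called \emph{admissible} if
\[
\Pbb E\Pbb=\Ord(1),\qquad\Pbb E\Pp,\ \Pp E\Pbb=\Ord(e),\qquad\Pp E\Pp=\Ord(e\otimes e).
\]

\item $B^0\in C^1([T_0,0),C^\infty(B_R(V),L(V)))$ is symmetric, $B^0\ge c$, $B^0=\Ord(1)$ and $\Pbb B^0\Pp=\Ord(e)$. The components of $B=(B^i)$ are symmetric, and $|t|B$ is admissible.

\item For an admissible $\Kc$ and some $\Ft\in C^0([T_0,0],C^\infty(\Sigma,V))$,
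\[
\frac1t\Bc(t,v)\Pbb v+F(t,v)=\frac1t\Kc(t,v)v+\Ft(t).
\]
We set $q=1$ if $\Pbb|t|B\Pp$ and $\Pbb\Kc\Pp$ are $\Ord(|t|+\Pbb v)$, and $q=\frac12$ otherwise.

\item As $t\nearrow0$, the following limits exist in $C^\infty(\Sigma)$:
\[
\Pbb B^0(t,0)\Pbb\to\sB^0,\qquad\Pbb|t|B^i(t,0)\Pbb\to\sB^i,\qquad\Pbb\Kc(t,0)\Pbb\to\sK.
\]
We regard them as acting on $W$.

\item Let $\Div B(t,u,\nabla u)$ be the expression $\partial_t(B^0(t,u))+\nabla_i(B^i(t,u))$, with $\partial_tu$ eliminated by means of \eqref{eq} and $\Ft$ omitted. For small $v,v'$, the symmetric map $D=|t|\Div B(t,v,v')$ satisfies
\[
|\Pbb D\Pp|\lesssim|e|+|\Pbb v'|,\qquad|\Pp D\Pp|\lesssim(|e|+|\Pbb v'|)^2.
\]
In addition, there is a smooth symmetric section $\sD$ of $L(W)$ such that $\Pbb D\Pbb\le\sD+o(1)$, uniformly on $\Sigma$, as $(t,v,v')\to0$.
\end{enumerate}

\begin{rem}\label{Drem}
No sign is imposed on $\Bc$. The assumptions of \cite[\S3.1]{BOO} imply (i)--(v). In the notation used there, one takes
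\[
\Kc v=\Bc\Pbb v-|t|F_0-|t|^{1/2}F_1-F_2,\qquad\sK=\Bc(0,0)\Pbb,\qquad\sD=\beta_1\id,
\]
and $q=1$ if $\lambda_1=\alpha=0$.

We have $D(t,0,0)=\partial_sB^0(t,0)+\nabla_i(|t|B^i(t,0))$. Since $B^0$ is bounded, averaging over long intervals of $s$ gives
\begin{equation}\label{Dlow}
\sD\ge\nabla_i\sB^i.
\end{equation}
If $t\,\Pbb\partial_tB^0(t,v)\Pbb\to0$ as $(t,v)\to0$, then $\Pbb D\Pbb\to\nabla_i\sB^i$, so the best choice $\sD=\nabla_i\sB^i$ is allowed.
\end{rem}

\subsection{The decay exponents}\label{exponents}
On $W$, put $(r|r')_*=(r|\sB^0r')$, and let $\ip{\cdot}{\cdot}_*$ be the corresponding $L^2$ product. The \emph{limiting operator} is
\[
L=a^i\nabla_i+a_0,\qquad a^i=(\sB^0)^{-1}\sB^i,\qquad a_0=(\sB^0)^{-1}\sK.
\]
The matrix $a(x,\xi)=a^i(x)\xi_i$ is $*$-symmetric, so $e^{-sL}$ is a group on every $H^j(W)$. Its decay rate is
\[
\zl_j=-\lim_{s\to\infty}s^{-1}\log\norm{e^{-sL}}_{H^j\to H^j}.
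\]

Let $\Rc$ be the compact set of triples $p=(x,\xi,r)$, where $(x,\xi)$ lies in the unit cosphere bundle $S^*\Sigma$ and $r$ is a real eigenvector of $a(x,\xi)$ with $(r|r)_*=1$. For $p\in\Rc$, define
\begin{equation}\label{Xdef}
X_p=(r|\partial_{\xi_i}a\,r)_*\,\partial_{x^i}-(r|\partial_{x^i}a\,r)_*\,\partial_{\xi_i},\qquad
d(p)=\bigl(r\big|(\sK-\tfrac12\sD)r\bigr).
\end{equation}
The vector $X_p$ is tangent to $T^*\Sigma$ at $(x,\xi)$. It does not depend on the frame of $W$, because $(r|[H,a]r)_*=0$ for every matrix $H$. If the eigenvalue is simple, $X_p$ is its Hamiltonian vector field.

A \emph{weight of degree $j$} is a smooth positive function on $T^*\Sigma\setminus0$ that is homogeneous of degree $j$ in $\xi$. For $j\ge0$, set
\begin{equation}\label{zetadef}
\begin{gathered}
\eta_j=\sup_m\ \min_{p\in\Rc}\bigl(d(p)-X_p\log m\bigr),\\
\mu_j=\inf\{\re\lambda:L\psi=\lambda\psi\text{ for some }0\ne\psi\in H^j(W)\},\\
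\zeta_j=\min\{\eta_j,\mu_j\}.
\end{gathered}
\end{equation}
The supremum is over weights of degree $j$, and $\inf\emptyset=\infty$. Write $m=|\xi|^je^\phi$, let $\nu(p)=X_p\log|\xi|$, and let $\bar X_p$ be the radial projection of $X_p$ to $S^*\Sigma$. Then
\begin{equation}\label{eta2}
\eta_j=\sup_{\phi\in C^\infty(S^*\Sigma)}\ \min_{p\in\Rc}\bigl(d_j(p)-\bar X_p\phi\bigr),\qquad d_j=d-j\nu.
\end{equation}
Taking $\phi=0$ gives $\eta_j\ge\min d_j$, and evaluating at a critical point of $\phi$ gives $\eta_j\le\max d_j$. Clearly $\eta_j$ is Lipschitz in $j$, and $\mu_j$ is non-decreasing.

The next lemma compares $\zeta_j$ with the constants of \cite{BOO}. There, $\tilde\kappa\ge\kappa$ and $\tilde\gamma_1\le\gamma_1$ satisfy $\tilde\gamma_1^{-1}\le\sB^0\le\tilde\kappa^{-1}\sK$. Each of the constants $\mathtt b$, $\tilde{\mathtt b}$ is the supremum over $t$ of a quantity whose limit at $t=0$ is
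\begin{equation}\label{blim}
\norm{\sK\nabla(\sK^{-1}\sB^0)a}_{L^\infty}+\norm{\sK\nabla(\sK^{-1}\sB)}_{L^\infty},
\end{equation}
with operator norms in the fibres.

\begin{lem}\label{explicit}
Under the assumptions of \cite[\S3.1]{BOO}, with $\sD=\beta_1\id$,
\[
\zeta_j\ge\tilde\kappa-\tilde\gamma_1\bigl(\tfrac12\beta_1+j\min\{\mathtt b,\tilde{\mathtt b}\}\bigr).
\]
\end{lem}
\begin{proof}
Put $\kappa_0=\tilde\kappa-\frac12\tilde\gamma_1\beta_1$. Solutions of $\partial_sw+Lw=0$ satisfy
\begin{equation}\label{L2}
\partial_s\ip{w}{w}_*=\ip{w}{(\nabla_i\sB^i)w}-2\re\ip{w}{\sK w}.
\end{equation}
By \eqref{Dlow}, this is at most $-2\kappa_0\ip{w}{w}_*$, so $\mu_j\ge\kappa_0$. On $\Rc$ we have $|r|^2\le\tilde\gamma_1$, and hence $d\ge\kappa_0$. Finally, $\nu(p)=-(r|\xi^i\xi_l\sB^0\nabla_ia^l\,r)$, and $\sB^0\nabla a$ is the difference of the two tensors in \eqref{blim}. Thus $|\nu|\le\tilde\gamma_1\min\{\mathtt b,\tilde{\mathtt b}\}$.
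\end{proof}

\subsection{Preliminary estimates}
Let $M\in\Psi^j(W)$ be elliptic and put
\[
N=[M,a^i\nabla_i]+Ma_0.
\]
We call $M$ a \emph{$(j,\rho)$-multiplier} if $N\in\Psi^j$ and the Hermitian form
\[
Q(r)=2\re(\hat Mr|\hat Nr)_*-(\hat Mr|\sD\hat Mr)-2\rho(\hat Mr|\hat Mr)_*
\]
is positive on each complex eigenvector $r$ of $a(x,\xi)$, for all $(x,\xi)\in S^*\Sigma$.

\begin{lem}\label{mult}
If $\rho<\eta_j$, there is an invertible elliptic $M\in\Psi^j(V)$ that has scalar principal symbol, commutes with $\Pbb$, and restricts to a $(j,\rho)$-multiplier on $W$.
\end{lem}
\begin{proof}
Take a weight $m$ with $d-X_p\log m>\rho$ on $\Rc$. Choose $M_1$ with principal symbol $m^{1/2}$ that commutes with $\Pbb$, and let $M=M_1^*M_1+\Lambda^{j-1}$. This operator is elliptic, self-adjoint and injective, and so it is invertible. In a local frame, the commutator $\Gamma=[M,a^i\nabla_i]\in\Psi^j$ has principal symbol
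\[
\hat\Gamma=\partial_{\xi_i}m\,\partial_{x^i}a-\partial_{x^i}m\,\partial_{\xi_i}a+\ii[m',a],
\]
where $m'$ is the term of order $j-1$ in the symbol of $M$. The last term drops out of $(r|\hat\Gamma r)_*$ for every real or complex eigenvector $r$. In particular,
\begin{equation}\label{symb}
(r|\hat\Gamma r)_*=-X_pm,\qquad p=(x,\xi,r)\in\Rc.
\end{equation}
Hence $Q(r)=2m^2(d(p)-X_p\log m-\rho)>0$. All the remaining matrices are real, so $Q(r_1+\ii r_2)=Q(r_1)+Q(r_2)$ for real $r_1,r_2$ in one eigenspace.
\end{proof}

\begin{prop}\label{lyap}
Suppose $\rho<\rho'<\mu_j$ and $M$ is a $(j,\rho')$-multiplier. Then $\zl_j\ge\rho'$. Moreover, there is a Hermitian form $\Sc$ on $H^j(W)$ with $|\Sc(v,w)|\lesssim\norm{v}_{j-1}\norm{w}_j$ such that
\begin{align*}
\Ec(w)&=\ip{Mw}{Mw}_*+\Sc(w,w),\\
\Gc(w)&=2\re\ip{Mw}{Nw}_*-\ip{Mw}{\sD Mw}+2\re\Sc(Lw,w)
\end{align*}
satisfy $c\norm{w}_j^2\le\Ec(w)\le C\norm{w}_j^2$ and $\Gc(w)\ge2\rho\,\Ec(w)$.
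\end{prop}
\begin{proof}
Fix $(x,\xi)\in S^*\Sigma$ and split $W_x$ into the eigenspaces of $a$. Taking the commutator with $a$ multiplies each block of a matrix by a difference of eigenvalues. So, as $H$ ranges over the $*$-Hermitian matrices, $r\mapsto2\re(\ii ar|Hr)_*$ ranges over all Hermitian forms with vanishing diagonal blocks. Choose $H$ to cancel the off-diagonal blocks of $Q$. Then
\begin{equation}\label{comp}
Q(r)+2\re(\ii ar|Hr)_*>0\quad\text{for all }r\ne0.
\end{equation}
This condition is open, and convex in $H$. A partition of unity therefore gives a smooth $*$-Hermitian $H(x,\xi)$ that satisfies it on all of $S^*\Sigma$.

Let $S\in\Psi^{2j-1}(W)$ be $*$-self-adjoint with $\hat S=H$ on $S^*\Sigma$. Put
\[
\Sc_0(v,w)=\ip{v}{Sw}_*+C_0\ip{\Lambda^{j-1}v}{\Lambda^{j-1}w},
\]
and define $\Ec_0$, $\Gc_0$ using $\Sc_0$. For large $C_0$, ellipticity of $M$ makes $\Ec_0(w)$ comparable to $\norm{w}_j^2$. The form $\Gc_0-2\rho'\Ec_0$ comes from an operator in $\Psi^{2j}$ with principal symbol \eqref{comp}. By G{\aa}rding's inequality,
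\begin{equation}\label{garding}
\Gc_0(w)\ge2\rho'\Ec_0(w)+c_1\norm{w}_j^2-C_1\norm{w}_{j-1}^2.
\end{equation}

Along solutions of $\partial_sw+Lw=0$, we have $(\partial_s+a^i\nabla_i)Mw=-Nw$. Together with \eqref{Dlow}, this gives $\partial_s\Ec_0\le-\Gc_0$. Since $e^{-sL}$ acts on $H^{j-1}$, it follows that
\[
\norm{e^{-sL}w}_j\le Ce^{-\rho's}\norm{w}_j+C(s)\norm{w}_{j-1},\qquad s\ge0.
\]
The embedding $H^j\subset H^{j-1}$ is compact. By Hennion's theorem \cite{Hen}, such an inequality then bounds the essential spectral radius of $e^{-L}$ on $H^j$ by $e^{-\rho'}$. A spectral point of larger modulus would be an eigenvalue with finite dimensional eigenspace. This space is invariant under the group, so it would contain an eigenfunction of $L$ with $\re\lambda<\rho'<\mu_j$. That is impossible, and therefore $\zl_j\ge\rho'$.

We can now choose $T$ with $C_1e^{2\rho T}\norm{e^{-TL}}_{H^j\to H^j}^2\le c_1$. The form
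\[
\Sc_1(v,w)=\int_0^Te^{2\rho s}\ip{\Lambda^{j-1}e^{-sL}v}{\Lambda^{j-1}e^{-sL}w}\,ds
\]
is non-negative and bounded on $H^{j-1}$. An integration by parts gives
\[
2\re\Sc_1(Lw,w)=2\rho\,\Sc_1(w,w)+\norm{w}_{j-1}^2-e^{2\rho T}\norm{e^{-TL}w}_{j-1}^2.
\]
In view of \eqref{garding}, $\Sc=\Sc_0+C_1\Sc_1$ has the required properties.
\end{proof}

In particular, $\zl_j\ge\zeta_j$.

\subsection{Global existence and asymptotics}

\begin{thm}\label{main}
Suppose that assumptions (i)--(v) hold, $k>n/2+1$ is real, and $\zeta_k>0$. Then there are $\delta,C>0$ such that, whenever
\[
\delta_0:=\norm{u_0}_k+\sup_{T_0\le t<0}\norm{\Ft(t)}_k\le\delta,
\]
the problem \eqref{eq}, \eqref{ic} has a unique solution
\[
u\in C^0([T_0,0],H^k)\cap C^1([T_0,0),H^{k-1}).
\]
It satisfies $\Pbb u|_{t=0}=0$ and
\begin{equation}\label{energy}
\sup_{T_0\le t\le0}\norm{u(t)}_k^2+\int_{T_0}^0\frac1{|t|}\norm{\Pbb u(t)}_k^2\,dt\le C\delta_0^2.
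\end{equation}
Given $0\le j\le k-1$ and $\sigma>0$, we have, after decreasing $\delta$,
\begin{align}
\norm{\Pbb u(t)}_j&\lesssim\delta_0\bigl(|t|^{\zeta_j-\sigma}+|t|^q\bigr),\label{decay1}\\
\norm{\Pp u(t)-\Pp u(0)}_j&\lesssim\delta_0\bigl(|t|^{\zeta_j-\sigma}+|t|^{1/2}\bigr).\label{decay2}
\end{align}
If $\Pbb=\id$, then \eqref{decay1} holds for each $0\le j\le k$.
\end{thm}

\begin{proof}
Write $w=\Pbb u$ and $z=\Pp u$, and assume $\delta\le1$. The estimates of Appendix \ref{calc} are used throughout. In the time $s$, the equation is
\begin{equation}\label{seq}
\partial_su+A^i\nabla_iu+A_0u=f,
\end{equation}
where $A^i=|t|(B^0)^{-1}B^i$, $A_0=(B^0)^{-1}\Kc$ and $f=|t|(B^0)^{-1}\Ft$. Since
\[
[\Pbb,(B^0)^{-1}]=-(B^0)^{-1}[\Pbb,B^0](B^0)^{-1}=\Ord(e),
\]
both $A$ and $A_0$ are admissible. We extend $a^i$, $a_0$ and $N$ by zero to $\Pp V$.

\step{Comparison with the limiting operator}

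Let $\omega\in(0,1)$. Until $\omega$ is fixed, constants do not depend on it. By (iv) and (v), there are $s_\omega$ and $\delta_\omega\le\omega$ such that
\begin{equation}\label{boot}
s\ge s_\omega,\qquad\norm{u}_k\le\delta_\omega
\end{equation}
imply
\[
\ve:=|t|^{1/2}+\norm{w}_k\le\omega,\qquad\Pbb D\Pbb\le\sD+\omega.
\]
We can also arrange that the $\Pbb\cdot\Pbb$ blocks of $B^0$, $|t|B$, $\Kc$, $A$ and $A_0$ are then within $\omega$, in $H^k$, of $\sB^0$, $\sB$, $\sK$, $a$ and $a_0$. We work on an interval where \eqref{boot} holds.

Call an operator $\Tc$ between two Sobolev spaces \emph{negligible} if
\[
\norm{\Pbb\Tc\Pbb}\lesssim\omega,\qquad\norm{\Pbb\Tc\Pp}+\norm{\Pp\Tc\Pbb}\lesssim\ve,\qquad\norm{\Pp\Tc\Pp}\lesssim\ve^2.
\]
This class is closed under sums and products. It is also closed under multiplication by $B^0$ and by fixed bounded operators that commute with $\Pbb$. By admissibility, the $H^k$ norms of the blocks of $A-a$ and $A_0-a_0$ obey these same bounds.

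Fix $0<\rho<\rho'<\zeta_k$. Take $M$ from Lemma \ref{mult} for the pair $(k,\rho')$, and take $\Sc$, $\Ec$, $\Gc$ from Proposition \ref{lyap}. With $y=Mu$, equation \eqref{seq} gives
\begin{equation}\label{yeq}
(\partial_s+A^i\nabla_i)y=-Nw+\Tc_1u+Mf,\qquad\partial_sw=-Lw+\Pbb\Tc_2u+\Pbb f,
\end{equation}
where
\[
\Tc_1=-[M,(A^i-a^i)\nabla_i]-M(A_0-a_0),\qquad\Tc_2=-(A^i-a^i)\nabla_i-(A_0-a_0).
\]
Applying Lemma \ref{calclem} to each block shows that $\Tc_1:H^k\to L^2$ and $\Tc_2:H^k\to H^{k-1}$ are negligible.

\step{$H^k$ energy estimate and global existence}

Define
\[
\mathscr E=\ip{y}{B^0y}+\Sc(w,w)=\Ec(w)+\ip{Mz}{B^0Mz}+O(\omega)\norm{u}_k^2.
\]
As $M$ is invertible, $\mathscr E$ is comparable to $\norm{u}_k^2$ for small $\omega$. The $L^2$ energy identity gives
\[
\partial_s\mathscr E=\ip{y}{(D+O(|t|))y}+2\re\ip{y}{B^0(\partial_s+A^i\nabla_i)y}+2\re\Sc(\partial_sw,w),
\]
where the term $O(|t|)$ comes from $\Ft$. We may differentiate $\Sc(w,w)$ because $\Sc$ is Hermitian and bounded on $H^{k-1}\times H^k$.

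Insert \eqref{yeq}. The off-diagonal blocks of $B^0$ and $D$ are $O(\ve)$ in $L^\infty$, and $\Pp D\Pp$ is $O(\ve^2)$. Therefore
\[
\partial_s\mathscr E\le-\Gc(w)+C\bigl(\omega\norm{w}_k^2+\ve\norm{w}_k\norm{u}_k+\ve^2\norm{u}_k^2+|t|\delta_0\norm{u}_k\bigr).
\]
By the definition of $\ve$ and the bound $\norm{u}_k\le\omega$, the bracket is at most
\[
C\omega\norm{w}_k^2+C|t|^{1/2}(\norm{u}_k^2+\delta_0^2).
\]
Since $\Gc(w)\ge2\rho\,\Ec(w)\ge c\norm{w}_k^2$, we can fix $\omega$ so small that
\begin{equation}\label{diffineq}
\partial_s\mathscr E+c\norm{w}_k^2\le Ce^{-s/2}(\mathscr E+\delta_0^2).
\end{equation}

For small $\delta$, the local theory provides a solution on $0\le s\le s_\omega$ with $\norm{u}_k\lesssim\delta_0$. For later times, Gronwall's inequality and \eqref{diffineq} give
\[
\norm{u}_k^2+\int_0^s\norm{w}_k^2\,ds'\le C\delta_0^2
\]
as long as \eqref{boot} holds. If $C\delta^2<\delta_\omega^2$, then \eqref{boot} cannot fail, and the solution continues for all $s$. This proves global existence and \eqref{energy}. It also shows that $\ve^2\in L^1(ds)$.

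\step{Limit of $u$ in $H^k$ as $t\nearrow0$}

For $0\le j\le k-1$, the $\Pp$ component of \eqref{seq} and admissibility give
\begin{equation}\label{zs}
\norm{\partial_sz}_j\lesssim\bigl(|t|^{1/2}+\norm{w}_j\bigr)\bigl(\delta_0|t|^{1/2}+\norm{w}_k\bigr).
\end{equation}
The right side is integrable in $s$, so $z$ converges in $H^{k-1}$. The function $\norm{w}_0^2$ is integrable and Lipschitz in $s$, so $w\to0$ in $L^2$. It remains to show that the orbit of $u$ is precompact in $H^k$.

For $h>0$, let $J_h=\id-(1+h\Lambda)^{-1}$. For a first order operator $\Dc$,
\[
[J_h,\Dc]=(1+h\Lambda)^{-1}[\Lambda,\Dc]\Lambda^{-1}J_h.
\]
By Lemma \ref{calclem} and \eqref{yeq}, the section $g_h=(\partial_s+A^i\nabla_i)J_hy$ thus satisfies $\norm{\Pbb g_h}_0\lesssim\ve$ and $\norm{\Pp g_h}_0\lesssim\ve^2$, uniformly in $h$. Also $\norm{\Pbb y}_0\lesssim\ve$. The energy identity now yields
\[
\partial_s\ip{J_hy}{B^0J_hy}\le C\bigl(\ve\norm{\Pbb J_hy}_0+\ve^2\norm{J_hy}_0\bigr).
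\]
The right side is bounded by $C\ve^2$, and it tends to zero for each $s$ as $h\to0$. By dominated convergence, $\sup_{s\ge s_\omega}\norm{J_hy}_0\to0$. Since $\id-J_h$ is compact, the orbit of $y$ is precompact in $L^2$. Hence that of $u$ is precompact in $H^k$.

\step{Decay estimates}

The $\Pbb$ component of \eqref{eq} is
\begin{equation}\label{weq}
\Pbb B^0\Pbb\,\partial_sw+\Pbb|t|B^i\Pbb\,\nabla_iw+\Pbb\Kc\Pbb\,w=g,
\end{equation}
where
\[
g=-\Pbb B^0\Pp\partial_sz-\Pbb|t|B^i\Pp\nabla_iz-\Pbb\Kc\Pp z+|t|\Pbb\Ft.
\]
By (ii), the first term of $g$ has $H^j$ norm at most $C(|t|^{1/2}\norm{\partial_sz}_j+\norm{w}_j\norm{\partial_sz}_{k-1})$. Using \eqref{energy}, \eqref{zs} and the definition of $q$, we obtain
\begin{equation}\label{gest}
\norm{g}_j\lesssim\delta_0\bigl(|t|^q+\norm{w}_j\bigr),\qquad0\le j\le k-1.
\end{equation}
If $\Pbb=\id$, then $g=|t|\Ft$, and \eqref{gest} holds for $j\le k$.

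Now take $M$ and $\Sc$ of order $j$ with $\rho=\zeta_j-\sigma/4$, and set $\mathscr E_j=\ip{Mw}{B^0Mw}+\Sc(w,w)$. Equation \eqref{weq} is symmetric hyperbolic on $W$. Given $\omega'>0$, its coefficients are within $\omega'$ of their limits in $H^k$, and $\Pbb D\Pbb+O(|t|)\le\sD+\omega'$, once $s$ is large and $\delta$ is small. The energy computation above then applies without any $\Pp$ blocks. It gives $\mathscr E_j=(1+O(\omega'))\Ec(w)$ and
\[
\partial_s\mathscr E_j\le-\Gc(w)+C\omega'\norm{w}_j^2+C\norm{g}_j\norm{w}_j.
\]
For small $\omega'$ and $\delta$, we conclude that
\[
\partial_s\mathscr E_j\le-2(\zeta_j-\sigma/2)\mathscr E_j+C\delta_0e^{-qs}\mathscr E_j^{1/2}
\]
for large $s$. Integration gives \eqref{decay1}.

If $\zeta_j\le\sigma$, then \eqref{decay2} follows from \eqref{energy}. Otherwise, integrate \eqref{zs} from $s$ to $\infty$, and use the Cauchy--Schwarz inequality with \eqref{energy} and \eqref{decay1}.
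\end{proof}

\begin{cor}\label{allk}
Suppose that (i)--(v) hold and $\zeta_{n/2+1}>0$. Then Theorem \ref{main} applies at every index $k_0>n/2+1$ that is close enough to $n/2+1$. If the data satisfy its smallness condition in $H^{k_0}$, and $u_0\in H^k$ for some $k\ge k_0$, then $u\in C^0([T_0,0),H^k)$.
\end{cor}
\begin{proof}
We have $\zeta_{k_0}>0$ because $\eta_j$ is continuous and $\mu_j$ is non-decreasing. The solution is bounded in $W^{1,\infty}$, so higher regularity persists.
\end{proof}

\begin{rem}
By Lemma \ref{explicit}, \eqref{new} implies $\zeta_{n/2+1}>0$, and $\kappa>\gamma_1(\beta_1/2+k\mathtt b)$ implies $\zeta_k>0$. Thus Theorem \ref{main} contains \cite[Theorem 3.8]{BOO}. The $H^{k-1}$ decay exponent obtained there is $\tilde\kappa-\frac12\tilde\gamma_1(\beta_1+k(k-1)\tilde{\mathtt b})$, whereas
\[
\zeta_{k-1}\ge\tilde\kappa-\tfrac12\tilde\gamma_1\bigl(\beta_1+2(k-1)\tilde{\mathtt b}\bigr).
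\]
\end{rem}

\subsection{Necessity of the condition}

\begin{thm}\label{converse}
Let $\Pbb$ satisfy (i). Let $\sB^0$, $\sB^i$ and $\sK$ be any smooth coefficients on $W$, with $\sB^0$ and $\sB^i$ symmetric and $\sB^0>0$. Put $\sD=\nabla_i\sB^i$, and let $j\ge0$. Then there is a linear system \eqref{eq}, with $F=0$ and $\partial_tB^0=0$, that satisfies (i)--(v) with these limits and has a solution $u\in C^0([T_0,0),H^j)$ with
\[
\limsup_{t\nearrow0}|t|^{-\zeta_j}\norm{\Pbb u(t)}_j=\infty.
\]
\end{thm}

By linearity, the data can be taken arbitrarily small. So Theorem \ref{main} fails for some system with the given limits whenever $\zeta_k\le0$. When $\Pbb=\id$ and $0<\zeta_k\le1$, it also follows that \eqref{decay1} with $j=k$ can fail for $\sigma=0$.

We first find curves along which $d_j$ has average at most slightly above $\eta_j$. Embed $S^*\Sigma$ in a Euclidean space, and write $\pi(x,\xi,r)=(x,\xi)$. An \emph{$\ep$-path} consists of a continuous curve $y:[0,T]\to$ that space and a piecewise constant map $p:[0,T]\to\Rc$ such that
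\[
\dot y=\bar X_{p(s)},\qquad\sup_s|y(s)-\pi p(s)|<\ep.
\]

\begin{lem}\label{paths}
For each $\ep>0$, the integrals $\int_0^T(d_j(p(s))-\eta_j-\ep)\,ds$ over $\ep$-paths are unbounded below.
\end{lem}
\begin{proof}
Suppose not. Let $\phi_0(y)$ be the infimum of $0$ and of these integrals over all $\ep$-paths that end at $y$. It is bounded. It is also upper semicontinuous, since small translates of an $\ep$-path are $\ep$-paths. Appending a segment shows that
\[
\phi_0(y+h\bar X_p)\le\phi_0(y)+h(d_j(p)-\eta_j-\ep)
\]
for all $p\in\Rc$, $|y-\pi p|\le\ep/2$ and $0<h<\ep/(2\max|\bar X|+1)$. Convolve $\phi_0$ with a non-negative mollifier supported in the ball of radius $\ep/2$, and let $h\to0$. The resulting smooth function $\phi$ satisfies $d_j(p)-\bar X_p\phi\ge\eta_j+\ep$ on $\Rc$. This contradicts \eqref{eta2}.
\end{proof}

Next, we make a solution follow such a path. For a $*$-symmetric section $E(s)$ of $L(W)\otimes T\Sigma$, let $U_E(s)$ be the solution operator, starting at time $0$, of
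\begin{equation}\label{pert}
\partial_sw+Lw+E^i\nabla_iw=0.
\end{equation}

\begin{prop}\label{steer}
Given $\ep_0,G>0$ and $l\ge1$, there are $T>0$ and a smooth $E$, compactly supported in $0<s<T$, such that
\[
\sup_s\norm{E(s)}_{C^l}\le\ep_0,\qquad e^{(\zeta_j+\ep_0)T}\norm{U_E(T)}_{H^j\to H^j}>G.
\]
\end{prop}
\begin{proof}
If $\zeta_j=\mu_j$, take $E=0$, an eigenfunction with $\re\lambda<\mu_j+\ep_0$, and $T$ large. So assume $\zeta_j=\eta_j$. It is enough to find an $E$ that is piecewise smooth in $s$. Indeed, cutting off and mollifying in $s$ preserves the $C^l$ bound, and solutions with smooth data converge in $H^j$ under this approximation.

Let $\ep$ be small and take an $\ep$-path. The constants below depend on $l$, but not on $\ep$ or on the path. Let $(x(s),\bar\xi(s))$ be the point of $S^*\Sigma$ nearest to $y(s)$, and put
\[
\gamma(s)=(x(s),\xi(s)),\qquad\xi(s)=\exp\Bigl(\int_0^s\nu(p)\,ds'\Bigr)\bar\xi(s).
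\]
Identify $T^*\Sigma\setminus0$ with $S^*\Sigma\times\Rbb$ by means of $\log|\xi|$. Then $\dot\gamma=(\bar X_p,\nu(p))+O(\ep)$. We use beams and their mass as defined in Appendix \ref{beams}.

\step{Intervals on which $p$ is constant}

On such an interval, $x(s)$ stays in one chart of a fixed atlas. Parallel transport the eigenvector of $p$ to $x(s)$ along the shortest geodesic, and normalize it to get $r(s)$. Let $\Pi$ be the $*$-orthogonal projection onto $r(s)$, and let $\bar a=a(x(s),\bar\xi(s))$. Then $\bar ar(s)=\tau r(s)+O(\ep)$, where $\tau$ is the eigenvalue of $p$.

The eigenvalues of the compression of $\bar a$ to $\ker\Pi$ stay within $O(\ep)$ of at most $\operatorname{rank}W-1$ fixed numbers. So there is a constant $\tau'=\tau+O(\ep)$ that they never attain. The matrix
\[
a'=\tau'\Pi+(\id-\Pi)\bar a(\id-\Pi)=\bar a+O(\ep)
\]
has the simple eigenvalue $\tau'$, with eigenvector $r(s)$. Using a cutoff, extend $(a'-\bar a)\bar\xi^i$ from the point $x(s)$ to a $*$-symmetric section $E_1^i(s)$ of size $O(\ep)$ in $C^l$.

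Near $\gamma$, the symbol $(a^i+E_1^i)\xi_i$ has a simple eigenvalue whose eigenvector at $\gamma(s)$ is $r(s)$. By \eqref{Xdef}, its Hamiltonian vector field there is $\dot\gamma+O(\ep)$. Adding $Z^i\id$ to $E_1^i$, for a vector field $Z(s)$, leaves the eigenvectors unchanged. It adds $(Z^i,-\xi_h\partial_iZ^h)$ to the Hamiltonian vector field. We can therefore choose the $1$-jet of $Z$ at $x(s)$ to cancel the error, with $\norm{Z}_{C^l}=O(\ep)$.

For $E=E_1+Z\,\id$, the curve $\gamma$ is an exact bicharacteristic. By Lemma \ref{beamlem}, equation \eqref{pert} carries beams along $(\gamma(s),r(s))$. Pass to the limit in the integrated identity \eqref{L2}, with $\sB^i+\sB^0E^i$ in place of $\sB^i$. This shows that the mass $\mathfrak m$ satisfies
\begin{equation}\label{mass}
\partial_s\log\mathfrak m=-2d(p)+O(\ep).
\end{equation}

\step{Jumps of $p$}

At a jump, we must turn a beam at $(x_0,\xi_0,r)$ into one at $(x_0,\xi_0,r')$. Work in a $*$-orthonormal frame near $x_0$, and consider the control system
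\[
\frac{dY}{d\theta}=-\ii\bigl(a(x_0,\xi_0)+|\xi_0|H(\theta)\bigr)Y,\qquad Y(0)=\id,
\]
on the unitary group. The control $H$ is real symmetric, piecewise constant, and bounded by $\ep$. A right-invariant system on a compact connected Lie group reaches every point if its generators generate the Lie algebra \cite[Theorem 7.1]{JS}. That is the case here, because commutators of real symmetric matrices span the real antisymmetric ones. So there are $H$ and $\Theta$ with $Y(\Theta)r=r'$.

Let $\lambda$ be the frequency parameter of the beam. Insert a time interval $0\le s'\le\Theta/\lambda$ on which $E^i=H(\lambda s')Z^i$. Here $Z$ is a vector field supported near $x_0$, with $Z^i(x_0)\xi_{0,i}=|\xi_0|$ and $\norm{Z}_{C^l}\le C$. If the incoming beam is $\lambda^{n/4}e^{\ii\lambda\psi}\mathsf v+o(1)$, then
\[
\lambda^{n/4}e^{\ii\lambda\psi}\,Y(\lambda s')\mathsf v
\]
solves \eqref{pert} up to an error $\lambda^{n/4}e^{-\lambda\im\psi}O(\lambda|x-x_0|+1)$. For the fixed path, this error is $O(\lambda^{1/2})$ in $L^2$, and it acts for a time $O(\lambda^{-1})$. By the $L^2$ estimate, the outgoing solution is a beam at $(x_0,\xi_0,r')$ with the same mass.

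\step{Conclusion}

There are finitely many jumps. We have thus constructed perturbations $E_\lambda$, of size $O(\ep)$ in $C^l$, on intervals of length $T_\lambda\to T$. By \eqref{mass} and \eqref{beamnorm},
\[
\liminf_{\lambda\to\infty}\norm{U_{E_\lambda}(T_\lambda)}_{H^j\to H^j}\ge c\exp\Bigl(-\int_0^T\bigl(d_j(p)+C\ep\bigr)\,ds\Bigr).
\]
Choose $\ep$ small in terms of $\ep_0$ and $l$. Then choose the path by Lemma \ref{paths}, and finally take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We build the equation
\begin{equation}\label{bad}
\partial_sw+Lw+E^i\nabla_iw=\vartheta(s)w
\end{equation}
in stages $l=1,2,\dots$. The stages are separated by unit intervals on which $E$ and $\vartheta$ vanish. At stage $l$, use Proposition \ref{steer} with $\ep_0=1/l$, and take a smooth $\vartheta$, compactly supported in the stage, with mean value $1/l$ and $0\le\vartheta\le2/l$.

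Let $U(s)$ be the solution operator of \eqref{bad}. It is invertible on $H^j$ at the start of each stage. We can therefore choose $G$ so large that $e^{\zeta_js}\norm{U(s)}_{H^j\to H^j}\ge l$ at the end of stage $l$. The uniform boundedness principle gives a solution for which $e^{\zeta_js}\norm{w}_j$ is unbounded. Its real or imaginary part has the same property.

Both $E$ and $\vartheta$ tend to zero in $C^\infty(\Sigma)$. The required system on $V=W\oplus\Pp V$ has $F=0$ and
\[
B^0=\sB^0\oplus\id,\qquad|t|B^i=(\sB^i+\sB^0E^i)\oplus0,\qquad\Bc=(\sK-\vartheta\sB^0)\oplus\id.\qedhere
\]
\end{proof}

\subsection{Smooth coefficients and linearized stability}
The changes of eigenspace in the last proof use rapid oscillation in time. When the coefficients cannot oscillate in this way, the weight may depend on the eigenvalue.

Define $\eta_j^*$ as in \eqref{zetadef}, but with smooth positive functions $m(x,\xi,\tau)$ on $(T^*\Sigma\setminus0)\times\Rbb$ that are homogeneous of degree $j$ in $(\xi,\tau)$. The derivative $X_p\log m$ is taken at fixed $\tau$ and evaluated at the eigenvalue of $p$. Put $\zeta_j^*=\min\{\eta_j^*,\mu_j\}\ge\zeta_j$.

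\begin{thm}\label{smooth}
Suppose that (i)--(v) hold and that $B^0$ and $|t|B$ are smooth functions of $(|t|^{1/2},v)$ up to $t=0$. Take $\sD=\nabla_i\sB^i$.
\begin{enumerate}[(a)]
\item Theorem \ref{main} holds with $\zeta^*$ in place of $\zeta$.
\item If all eigenvalues of $a(x,\xi)$ are simple for $\xi\ne0$, then $\zeta_j^*=\zl_j$ for every $j\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $\rho<\eta_j^*$, and take $m$ with $d-X_p\log m>\rho$. Let $I$ be a compact interval that contains $0$ and all eigenvalues of $a$ on $S^*\Sigma$. By polynomial approximation in $C^1(S^*\Sigma\times I)$, we may assume that
\[
m=|\xi|^j\sum_{l=0}^{l_0}m_l(x,\xi)\,(\tau/|\xi|)^l,
\]
where the $m_l$ are real and homogeneous of degree $0$, and $m>0$ for $\tau/|\xi|\in I$. Choose $M_l\in\Psi^0(V)$ with principal symbols $m_l$ that commute with $\Pbb$, and with $M_0$ invertible. For a first order operator $\Dc$, define
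\[
\Ac=-\ii\Dc\Lambda^{-1},\qquad M_\Dc=\sum_lM_l\Ac^l\Lambda^j.
\]
The Leibniz rule expresses $[M_\Dc,\Dc]$ in terms of
\begin{equation}\label{three}
[M_l,\Dc],\qquad[\Lambda^j,\Dc],\qquad[\Ac,\Dc]=-\Ac[\Lambda,\Dc]\Lambda^{-1}.
\end{equation}

First take $\Dc=a^i\nabla_i$ and write $M=M_\Dc$. This operator commutes with $\Pbb$, is elliptic, and equals $M_0\Lambda^j$ on $\Pp V$. Each term of $[M,\Dc]$ has order $j$. It contains exactly one commutator of $\Dc$ with an operator of scalar principal symbol, and \eqref{symb} applies to that commutator. Between eigenvectors with eigenvalue $\tau$, each factor $\Ac$ contributes $\tau/|\xi|$. Summing the terms gives \eqref{symb} for $M$, with $\tau$ held fixed. As in Lemma \ref{mult}, $M$ is therefore a $(j,\rho)$-multiplier on $W$, and Proposition \ref{lyap} applies.

In the proof of Theorem \ref{main}, now take $j=k$, $\Dc=A^i\nabla_i$ and $y=M_\Dc u$. Then
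\[
(\partial_s+\Dc)y=M_\Dc(f-A_0u)-[M_\Dc,\Dc]u+(\partial_sM_\Dc)u.
\]
By Lemma \ref{calclem}, $\Ac$ and the operators \eqref{three} differ from their values at $a^i\nabla_i$ by negligible operators. The map $A$ is smooth in $(|t|^{1/2},v)$, and $\Pp A\Pp$ vanishes to second order where $e=0$. Since $|\partial_s|t|^{1/2}|+\norm{\partial_su}_{L^\infty}\lesssim\ve$, we get
\[
\norm{\partial_s(A(t,u))}_{L^\infty}\lesssim\ve,\qquad\norm{\Pp\partial_s(A(t,u))\Pp}_{L^\infty}\lesssim\ve^2.
\]
So $\partial_s\Ac$ is negligible on $L^2$.

Consequently \eqref{yeq} holds, with $M_\Dc f$ in place of $Mf$ and a new negligible $\Tc_1$. The operator $M_\Dc-M:H^k\to L^2$ is negligible too, so replacing $y$ by $Mu$ in the energy only produces errors of the kinds already present. This gives \eqref{diffineq} and \eqref{energy}, and, as before, the precompactness of the orbit of $y$.

To pass from $y$ to $u$, note that $u$ converges in $H^{k'}$ for all $k'<k$. Hence $\Ac$, and with it $M_\Dc$, converges in operator norm as $s\to\infty$. The limit $M_\infty$ is within $O(\omega)$ of the elliptic operator $M$, so $\norm{v}_k\lesssim\norm{M_\infty v}_0+\norm{v}_{k-1}$. It follows that the orbit of $u$ is precompact in $H^k$. For the decay estimates, use the same construction with $\Dc=(\Pbb B^0\Pbb)^{-1}\Pbb|t|B^i\Pbb\nabla_i$ in \eqref{weq}.

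(b) Part (a) and Proposition \ref{lyap} give $\zl_j\ge\zeta_j^*$, and clearly $\zl_j\le\mu_j$. It remains to prove $\zl_j\le\eta_j^*$.

The eigenvalues of $a$ form a compact submanifold $\mathcal C\subset S^*\Sigma\times\Rbb$. Their Hamiltonian flows preserve $\tau$, and after radial projection they define a flow $\Phi_s$ on $\mathcal C$. The function $d_j$ is smooth on $\mathcal C$. Lemma \ref{beamlem}, \eqref{L2} and \eqref{beamnorm} give, along every orbit,
\[
\norm{e^{-TL}}_{H^j\to H^j}\ge c\,e^{-T\bar d_T},\qquad\bar d_T=\frac1T\int_0^Td_j\circ\Phi_s\,ds.
\]
If $\rho<\zl_j$, then $\bar d_T>\rho$ on $\mathcal C$ for large $T$. The function
\[
\phi=-\frac1T\int_0^T(T-s)\,d_j\circ\Phi_s\,ds
\]
has derivative $d_j-\bar d_T$ along the flow. Extend it smoothly, and homogeneously of degree $0$. Then $m=|\xi|^je^\phi$ satisfies $d-X_p\log m=\bar d_T>\rho$.
\end{proof}

\begin{rem}
If $a(x,\xi)$ is invertible for $\xi\ne0$, we can take $m=|\tau|^j$ near the eigenvalues, so that $\eta_j^*\ge\min d$. For such systems with smooth coefficients in the setting of \cite{BOO}, the condition $\kappa>\frac12\gamma_1\beta_1$ therefore gives the uniform $H^k$ bound for every $k>n/2+1$, whatever the value of $\mathtt b$.
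\end{rem}

\section{Applications}

The two systems below are written in the time $s$. Dividing by $|t|$ puts them in the form \eqref{eq}, with $B^0=\id$ and $F=0$. We take $\sD=\nabla_i\sB^i$.

\subsection{A Fuchsian Burgers equation}\label{burgers}
On $\mathbb T^n$, with $\Pbb=\id$ and a constant $\varkappa$, consider
\begin{equation}\label{burg}
\partial_su-\sum_i\sin x^i\,\partial_iu+u\partial_1u+\Bigl(\varkappa-\frac12\sum_i\cos x^i\Bigr)u=0.
\end{equation}
Assumptions (i)--(v) hold, and so do those of \cite[\S3.1]{BOO} if $\varkappa>n/2$.

\begin{prop}
For \eqref{burg}, $\zeta_j=\varkappa-j$. Given $k>n/2+1$, all sufficiently small $H^k$ data have global classical solutions if and only if $\zeta_{n/2+1}>0$. For every $\varkappa$, there are smooth data, arbitrarily small in $H^{n/2+1}$, that have no global classical solution.
\end{prop}
\begin{proof}
Here $d=\varkappa$ and $\nu=\sum_i\xi_i^2\cos x^i\le1$. Over $x=0$ we have $\nu=1$ and $\bar X_p=0$. Thus $\eta_j=\varkappa-j$, while $\mu_j\ge\varkappa$ by \eqref{L2}. Corollary \ref{allk} gives global existence when $\zeta_{n/2+1}>0$.

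Suppose that $u_0$ is smooth and vanishes at $x=0$. Then $u(s,0)=0$ as long as the solution is classical, and $G=\partial_1u(s,0)$ satisfies
\[
\dot G=-\zeta_{n/2+1}G-G^2.
\]
So $G$ blows up at a finite $s$ if $G(0)<\min\{0,-\zeta_{n/2+1}\}$. When $\zeta_{n/2+1}\le0$, this applies to $u_0=-\delta\sin x^1$ for every $\delta>0$. The last assertion follows because $u_0\mapsto\partial_1u_0(0)$ is unbounded on smooth odd functions in the norm of $H^{n/2+1}$.
\end{proof}

\subsection{Failure of linearized stability}\label{counter}
Let $(x,y)$ be coordinates on $\mathbb T^2$. Let $u=(w_1,w_2,w_3,z)$, and let $\Pbb$ project onto the first three components. For $\Omega\ge2$ and $\mathcal Y=\partial_s-\sin y\,\partial_y+\frac34$, consider
\begin{equation}\label{ex}
\begin{aligned}
\mathcal Yw_1+\Omega w_2&=0,\\
\mathcal Yw_2+z\partial_xw_2-\Omega w_1+2\Omega w_2&=0,\\
\mathcal Yw_3+w_3\partial_yw_3+\Omega w_3-w_1&=0,\\
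\partial_sz&=0.
\end{aligned}
\end{equation}
The assumptions of \cite[\S3.1]{BOO} hold with $\kappa=\frac58$, $\gamma_1=1$, $\beta_3=\beta_5=\beta_7=\lambda_3=0$, and $\beta_1$ arbitrarily close to $1$. So only the term containing $\mathtt b$ violates \eqref{old}. The first two equations use the mechanism of the differential flow instability of Rovinsky and Menzinger \cite{RM}.

\begin{prop}
For \eqref{ex}, $\zl_j>\Omega-j$ for all $j\ge0$. Nevertheless, for every $k$, there are smooth data, arbitrarily small in $H^k$, that have no global classical solution.
\end{prop}
\begin{proof}
We have $L=-\sin y\,\partial_y+\sK$, where $\sK$ is a constant matrix whose only eigenvalue is $\Omega+\frac34$. The scalar operator $-\sin y\,\partial_y$ has $\zl_j\ge\zeta_j\ge-\frac12-j$. It commutes with $\sK$, which proves the first claim.

Take $z=\delta>0$. For $\lambda\in\mathbb N$, the matrix
\[
\begin{pmatrix}0&\Omega\\-\Omega&2\Omega+\ii\delta\lambda\end{pmatrix}
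\]
has determinant $\Omega^2$, and its trace tends to infinity with $\lambda$. Fix $\lambda$ so that it has an eigenvalue $\vartheta$ with $|\vartheta|\le\frac18$. Let $g(s,y)$ solve $\partial_sg=\sin y\,\partial_yg$ with $g(0,y)=\sin y$. Then $g(s,0)=0$ and $\partial_yg(s,0)=e^s$. The first two equations are solved by
\[
(w_1,w_2)=\delta'g\,\re\bigl[e^{\ii\lambda x-(3/4+\vartheta)s}(1,\vartheta/\Omega)\bigr].
\]
Let $w_3$ vanish initially. With $\delta'=\delta\lambda^{-k}$, the data have size $O(\delta)$ in $H^k$.

Suppose that the solution is global and classical. Then it is smooth, and the third equation shows that $w_3=0$ on $y=0$. The function $G=\partial_yw_3|_{y=0}+\frac12(\Omega-\frac14)$ therefore satisfies
\[
\partial_sG\le-G^2+\Omega^2+\delta'\re e^{\ii\lambda x+(1/4-\vartheta)s}.
\]
Given $s_0$, choose $x$ so that the exponential is real and negative at $s_0$. On $[s_0,s_0+1]$ its real part is then at most $-\frac12e^{s_0/8}$. For large $s_0$, we obtain $\partial_sG\le-G^2-16$ on this interval. Then $\arctan(G/4)$ decreases by at least $4>\pi$, which is impossible.
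\end{proof}

\appendix

\section{Calculus inequalities and local existence}\label{calc}

The facts collected here are standard; see \cite{Met} and \cite[Chapters 3 and 5]{Tay}. They transfer to vector bundles over $\Sigma$ by a partition of unity.

\begin{lem}\label{calclem}
Let $l>n/2$ and $k>n/2+1$.
\begin{enumerate}[(a)]
\item $\norm{uv}_j\lesssim\norm{u}_l\norm{v}_j$ for $|j|\le l$.
\item If $f=\Ord(1)$, then $\norm{f(t,u)-f(t,0)}_l\lesssim\norm{u}_l$ for small $\norm{u}_l$, uniformly in $t$.
\item If $0\le j\le k$ and $M\in\Psi^j$ has scalar principal symbol, then
\[
\norm{[M,E^i\nabla_i]u}_0\lesssim\norm{E}_k\norm{u}_j.
\]
\end{enumerate}
\end{lem}

To obtain (c) in the whole range, let $T_E$ be the paraproduct in a chart. Since $E$ is Lipschitz, $[M,T_E\partial]$ has order $j$. The remainder $E-T_E$ maps $H^{j'-1}$ to $H^{j'}$ with norm $\lesssim\norm{E}_k$ for $0\le j'\le k$, and we use this with $j'=j$ and $j'=0$.

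For $k>n/2+1$, the problem \eqref{eq}, \eqref{ic} has a unique local solution in $C^0H^k\cap C^1H^{k-1}$. It continues within $t<0$ as long as $u$ stays in a compact subset of $B_R(V)$ and is bounded in $W^{1,\infty}$. On a compact subinterval of $[T_0,0)$, small data give a solution with $\norm{u}_k\lesssim\norm{u_0}_k+\sup\norm{\Ft}_k$. By Friedrichs' lemma, the $L^2$ energy identity holds for every $y\in C^0L^2$ with $(\partial_s+A^i\nabla_i)y\in L^1_{\mathrm{loc}}L^2$.

\section{Gaussian beams}\label{beams}

Let $\xi_0\ne0$. A \emph{beam at $(x_0,\xi_0,r)$} is a family
\[
w_\lambda=\lambda^{n/4}e^{\ii\lambda\psi}\mathsf v+o(1)\quad\text{in }L^2,\qquad\lambda\to\infty.
\]
Here $\mathsf v$ is a smooth section supported near $x_0$, with $0\ne\mathsf v(x_0)\in\mathbb Cr$. The phase $\psi$ is smooth and satisfies $\psi(x_0)=0$, $d\psi(x_0)=\xi_0$ and $\im\psi\ge c|x-x_0|^2$ on the support of $\mathsf v$. Up to $o(1)$, a beam is determined by $\mathsf v(x_0)$ and the $2$-jet of $\psi$ at $x_0$. Its \emph{mass} is $\mathfrak m=\lim\ip{w_\lambda}{w_\lambda}_*>0$.

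If the $o(1)$ term is absent, then $(\lambda^{-2}\Lambda^2-|\xi_0|^2)^lw_\lambda\to0$ in $L^2$ for all $l\ge1$. The spectral theorem then gives, for $j\ge0$,
\begin{equation}\label{beamnorm}
c|\xi_0|^j\mathfrak m^{1/2}\le\liminf\lambda^{-j}\norm{w_\lambda}_j,\qquad\limsup\lambda^{-j}\norm{w_\lambda}_j\le C|\xi_0|^j\mathfrak m^{1/2},
\end{equation}
where $c$ and $C$ depend only on $j$ and $\sB^0$. The lower bound holds for all beams, as one sees by projecting onto $\Lambda\ge\lambda|\xi_0|/2$.

\begin{lem}\label{beamlem}
Consider \eqref{pert} with smooth $E$ on a compact time interval. Let $\gamma(s)=(x(s),\xi(s))$ be an integral curve of the Hamiltonian vector field of an eigenvalue $\tau$ of $(a^i+E^i)\xi_i$. Suppose that $\tau$ is simple along $\gamma$, with eigenvector $r(s)$. If a family of solutions is initially a beam at $(\gamma,r)$, then it is a beam at $(\gamma(s),r(s))$ for each $s$.
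\end{lem}
\begin{proof}
We recall the construction from \cite{Ral}. By subdividing the interval, we may work in one chart. Replace $\tau$ and a smooth eigenvector $r(s,x,\xi)$ by their Taylor polynomials of degree two in $\xi-\xi(s)$, so that they accept complex $\xi$.

Take $\psi(s,\cdot)$ quadratic in $x-x(s)$, with $\psi=0$ and $d\psi=\xi(s)$ at $x(s)$. The condition
\[
\partial_s\psi+\tau(s,x,d\psi)=O(|x-x(s)|^3)
\]
is a Riccati equation for the Hessian of $\psi$. Its solution exists on the whole interval and keeps a positive definite imaginary part \cite{Ral}.

Use the amplitude $\mathsf v=b(s)r(s,x,d\psi)+\lambda^{-1}\mathsf v_1(s)$, cut off near $x(s)$, and require that the term of order $\lambda^0$ in the equation vanish at $x(s)$. The component of this condition along $r(s)$ is a homogeneous linear ODE for $b$. The other components determine $\mathsf v_1$, because $\tau$ is simple. The remaining error is
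\[
\lambda^{n/4}e^{-\lambda\im\psi}\,O\bigl(\lambda|x-x(s)|^3+|x-x(s)|+\lambda^{-1}\bigr),
\]
which is $O(\lambda^{-1/2})$ in $L^2$. The $L^2$ estimate for \eqref{pert} completes the proof.
\end{proof}

\end{document}
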